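# Sharp and dimension-free discretized sum-product estimates in matrix algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** He's discretized sum-product theorem for a simple real algebra $E$ of dimension $d$ holds with an unspecified exponent $\epsilon(E,\kappa,\sigma)$. We show that the best exponent is $\kappa^2(d-\sigma)/\sigma$, up to a factor depending only on $E$. Under slightly stronger hypotheses we obtain a growth exponent depending only on $\kappa/d$ and $\sigma/d$. For $\kappa=\sigma\le d/9$ it is optimal up to an absolute constant.

## 1. Introduction

Let $E$ be a normed simple real algebra of finite dimension $d$. Subalgebras contain $1$. Write $N_r(X)$ for the $r$-covering number of $X$. For $0<\kappa\le\sigma<d$, consider the following conditions on $A\subset E$:

- (i) $A\subset B(0,\delta^{-\epsilon})$;
- (ii) $N_\rho(A)\ge\delta^\epsilon\rho^{-\kappa}$ for all $\rho\ge\delta$;
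- (iii) $N_\delta(A)\le\delta^{-\sigma-\epsilon}$;
- (iv) for every proper subalgebra $W$, some $a\in A$ has $\operatorname{dist}(a,W)\ge\delta^\epsilon$.

He [1, Theorem 2] proved that for some $\epsilon>0$ and all small $\delta$, these imply
$$N_\delta(A+A)+N_\delta(A+A\cdot A)\ge\delta^{-\epsilon}N_\delta(A).$$
Let $\epsilon_*(E,\kappa,\sigma)$ be the supremum of the $\epsilon$ for which this statement is true.

**Previous results.** The cases $E=\mathbb R,\mathbb C$ go back to Bourgain [2] and Bourgain–Gamburd [3]. He and de Saxcé [4] extended the theorem to representations and semisimple algebras, without explicit exponents.

For $E=\mathbb R$ and $\kappa=\sigma$, Guth, Katz and Zahl [5] obtained an exponent of order $\sigma(1-\sigma)$. The numerical constants in that case have since been much improved [6, 7, 8], and we do not compete with them. De Saxcé [9] and O'Regan [10] adapted [5] to division algebras. They obtain bounds uniform in the degree for commutative extensions of $\mathbb Q_p$; as noted in [10], that argument relies on commutativity. I know of no explicit exponent for $n\times n$ matrices with $n\ge2$, and of no determination of the order of $\epsilon_*$ for all $\kappa\le\sigma$, even for $E=\mathbb R$.

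**New results.** Put
$$G_\delta(A)=\frac{\sup_{a\in A}\max\{N_\delta(A+A),\,N_\delta(A+aA),\,N_\delta(A+Aa)\}}{N_\delta(A)}.$$
A lower bound for $G_\delta(A)$ implies the corresponding bound in He's form. Below, $c>0$ and $C\ge1$ are absolute constants, and $c_E\in(0,1)$ depends only on $E$.

**Theorem 1.** *Let*
$$\gamma=c\,\frac{\kappa^2(d-\sigma)}{\sigma d^3},\qquad \epsilon=c_E\gamma .$$
*For all sufficiently small $\delta$, conditions (i)–(iv) imply $G_\delta(A)\ge\delta^{-\gamma}$.*

**Theorem 2.** *Let*
$$\gamma=c\Big(\frac\kappa\sigma\Big)^{C}\,\frac\sigma d\Big(1-\frac\sigma d\Big),\qquad\epsilon=c_E\gamma .$$
*Assume (ii) and (iii), and assume (i) and (iv) with $\epsilon/\log\log(1/\delta)$ in place of $\epsilon$. For all sufficiently small $\delta$, we have $G_\delta(A)\ge\delta^{-\gamma}$.*

For example, if a bounded set $A$ generates $E$ and has box dimension $\sigma\in(0,d)$, then $(A+A)\cup(A+A\cdot A)$ has lower box dimension at least $\sigma+c\frac\sigma d(1-\frac\sigma d)$.

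**Theorem 3.** *(a) We have $\epsilon_*\le24\kappa^2(d-\sigma)/(\sigma d)$. Hence, by Theorem 1,*
$$\epsilon_*(E,\kappa,\sigma)\asymp_E\frac{\kappa^2(d-\sigma)}{\sigma}\qquad(0<\kappa\le\sigma<d).$$

*(b) Let $\kappa=\sigma\le d/9$. There are sets satisfying (i)–(iv), with constants in place of $\delta^{\pm\epsilon}$, for which*
$$N_\delta(A+A)+N_\delta(A+A\cdot A)\le O_E(\delta^{-36\sigma/d})\,N_\delta(A).$$

Part (a) concerns the single exponent in He's statement. When $\kappa$ is much smaller than $\sigma$, I do not claim that $\gamma$ in Theorem 1 remains optimal if $\epsilon$ is sent to zero independently.

**Method.** We use the ratio-set argument of Garaev [11] and Guth–Katz–Zahl [5]; see also Tao [12] for general rings. Three ingredients adapt it to matrices. Any nonzero denominator can be made well conditioned in $O(d)$ operations (§3). Non-concentration in balls improves to non-concentration in all convex sets (§4). Finally, an entropy argument handles the dense case with no further loss in $d$ (§5). That argument combines an extremal choice in the spirit of Petridis [13] with the tensorization of strong data processing inequalities [14].

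## 2. Covering calculus

We prove Theorems 1 and 2 together. Throughout §§2–6, assume for a contradiction that $G_\delta(A)<\delta^{-\gamma}$. In both cases $\gamma\le c(\kappa/d)(1-\sigma/d)$.

Identify $E$ with $M_n(\mathbb D)$, where $\mathbb D\in\{\mathbb R,\mathbb C,\mathbb H\}$ has dimension $\beta$, so that $d=\beta n^2$. Let $F$ be the centre of $E$. We use the inner product $\langle x,y\rangle=\operatorname{Re}\operatorname{tr}(xy^*)$. Its norm $|\cdot|$ is submultiplicative. Let $B(r)$ be the open ball of radius $r$ about $0$.

Constants in $O(\cdot)$ are absolute. Constants in $\lesssim$ may depend on $E,\kappa,\sigma$, and are at most $\delta^{-\gamma}$ for small $\delta$. Write $\lg z=\log z/\log(1/\delta)$.

Let $L=\delta^{-2\epsilon}$ for Theorem 1 and $L=\delta^{-2\epsilon/\log\log(1/\delta)}$ for Theorem 2. In the new norm, $A\subset B(L)$ and (iv) holds with $1/L$. Let $\Lambda=L^{C_E}$, where $C_E\ge10d$ is fixed in Lemma 4, and take $c_E=1/(2C_E)$. Then $\Lambda\le\delta^{-\gamma}$, and for Theorem 2,
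$$\Lambda^{\log\log(1/\delta)}\le\delta^{-\gamma}.\tag{1}$$

Set $R=A-A+B(\delta)\subset B(3L)$, and let $R_m$ be its $m$-fold sumset. Define the *cost* of a bounded set by
$$\|X\|=\lg\,(\text{least number of translates of }R\text{ covering }X).$$

Ruzsa's covering lemma says that, for bounded open $Y\neq\emptyset$, a set $X$ is covered by $\operatorname{vol}(X+Y)/\operatorname{vol}Y$ translates of $Y-Y$. Apply it with $Y=A+B(\delta/2)$. Together with the Plünnecke–Ruzsa inequality [1, §2.2], it shows that $R_2$, $aA$ and $Aa$ have cost $O(\gamma)$ for $a\in A$. Hence
$$\|X+Y\|\le\|X\|+\|Y\|+O(\gamma),\qquad \|aR\|,\ \|Ra\|,\ \|xR\|=O(\gamma)\quad(a\in A,\ x\in R_2).$$
Also $\|\frac12R\|=O(\gamma)$, because $\operatorname{vol}(R+\frac12R)\le\operatorname{vol}R_3$.

A *program* computes a linear map $E^p\to E^q$ in steps. Each step adds two earlier values, multiplies an earlier value on either side by a fixed element of $A$, or multiplies one on the left by a fixed element of $R_2$. If every earlier value is confined to a translate of $R$, the next is confined to $\delta^{-O(\gamma)}$ translates. Therefore:

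**(P)** A program with $s$ steps maps $R^p$ into $\delta^{-O(s\gamma)}$ translates of $R^q$. Here the powers are Cartesian.

Define the continuous nonnegative function
$$f(t)=\lg\frac{\operatorname{vol}(R+B(\delta^t))}{\operatorname{vol}B(\delta^t)}=\lg N_{\delta^t}(R)+o(1)\qquad(0\le t\le1).$$
The hypotheses give
$$f(0)=O(\gamma),\qquad f(t)\ge\kappa t-\gamma,\qquad f(1)\le\sigma+O(\gamma).\tag{2}$$
If $u\le u'$ and $\operatorname{diam}X\le\delta^{u-O(\gamma)}$, then
$$\lg N_{\delta^{u'}}(X)\le f(u')-f(u)+\|X\|+O(d\gamma).\tag{3}$$
Indeed, split $X$ into $\delta^{-O(d\gamma)}$ pieces $X'$ of diameter at most $\delta^u$, and use $N_{\delta^u}(R)N_{\delta^{u'}}(X')\lesssim N_{\delta^{u'}}(R+X')$.

We use two standard facts. First, by John's theorem, a convex body $K$ and an orthogonal projection $\pi$ satisfy
$$\operatorname{vol}(\pi K)\max_y\operatorname{vol}(K\cap\pi^{-1}y)\lesssim\operatorname{vol}K.\tag{4}$$
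Likewise $\operatorname{vol}(K-K)\lesssim\operatorname{vol}K$, and the polar of $K-K$ has volume $\lesssim1/\operatorname{vol}K$.

Second, let $\nu$ be a probability measure and $\Pi$ a box centred at $0$. Let $\mathcal T$ be a tiling by translates of the box with the same axes and reciprocal side lengths. Fejér kernels give
$$\sup_z\frac1{\operatorname{vol}\Pi}\int_{z+\Pi}|\hat\nu|^2\lesssim\sum_{T\in\mathcal T}\nu(T)^2\lesssim\frac1{\operatorname{vol}\Pi}\int_\Pi|\hat\nu|^2.\tag{5}$$

## 3. Short algebraic expressions

**Lemma 4.** *If $C_E$ is large enough, the following hold.*

*(a) There are $w_1,\dots,w_d\in E$ with $\|\sum_jw_jR\|=O(d\gamma)$ and $\max_j|\langle z,w_j\rangle|\ge|z|/\Lambda$ for all $z$.*

*(b) For every $\tau\ne0$ there is an $F$-linear map $\Psi:E\to E$ of operator norm at most $\Lambda$ such that $\Psi(\tau)$ is invertible,*
$$|\Psi(\tau)^{-1}|\le\Lambda/|\tau|,\qquad\|\Psi(x)R\|=O(d\gamma)\quad(x\in R_2).$$

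*(c) In (b), one may require $\Psi(E)\subset F$ if $O(d\gamma)$ is replaced by $O(d^2\gamma)$.*

*(d) For every nonzero left ideal $J$ there are $u_1,\dots,u_{20}$ with $|u_i|\le\Lambda$ and $\|Ru_i\|=O(d\gamma)$ such that*
$$J^{20}\to E,\qquad(x_i)\mapsto\textstyle\sum_i x_iu_i$$
*is injective or surjective, and its nonzero singular values are at least $1/\Lambda$.*

*Proof.* Choose a basis of $\operatorname{span}A$ inside $A$ whose volume is at least half the supremum. By Cramer's rule, elements of $A$ have coordinates at most $2$ in absolute value. Allowing repetitions, we obtain $a_1,\dots,a_d\in A$ with
$$|a_i|\le L,\qquad\max_i\operatorname{dist}(a_i,W)\ge1/(2dL)\quad\text{for every proper subalgebra }W.\tag{6}$$
These elements generate $E$. A *word* is a product of them, possibly empty. We first construct the expressions, and then check the bounds involving $\Lambda$.

(a) Order words by length and then lexicographically. Keep those not in the span of earlier words. They form a basis $w_1,\dots,w_d$ closed under taking prefixes and suffixes. By Horner's rule, $(x_j)\mapsto\sum w_jx_j$ has a program of length $O(d)$. So does $z\mapsto(w_jz)_j$. Apply (P).

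(c) Do the same over $F$, obtaining an $F$-basis $w_1,\dots,w_{d'}$ with coordinate maps $\chi_k:E\to F$. Since $E\otimes_FE^{\rm op}\cong\operatorname{End}_F(E)$, the map
$$\Omega:E^{d'}\to E^{d'},\qquad(z_i)_i\mapsto\Big(\sum_iw_iw_jz_i\Big)_j$$
is invertible. It has a program of length $O(d^2)$. Provided $|\det\Omega|\ge1/\Lambda$, we get
$$\operatorname{vol}(R^{d'}+\Omega^{-1}R^{d'})\le\Lambda\operatorname{vol}(\Omega R^{d'}+R^{d'})\le\delta^{-O(d^2\gamma)}\operatorname{vol}R^{d'}.$$
By Ruzsa covering, $\Omega^{-1}R^{d'}$ lies in $\delta^{-O(d^2\gamma)}$ translates of $R^{d'}$.

If $(z_i)=\Omega^{-1}(0,\dots,y,\dots,0)$, with $y$ in position $k$, then $\sum_iw_ixz_i=\chi_k(x)y$ for all $x$. So (P) gives $\|\chi_k(x)R\|=O(d^2\gamma)$ for $x\in R_2$. Take $\Psi=\chi_k$ with $|\chi_k(\tau)|$ maximal.

For (b) and (d), put $\ell=\beta n$, so that $\ell^2\le4d$. Let $\mathcal S$ be a set of real-linear maps from some space to $\mathbb R^\ell$ such that $\mathcal Sz$ spans $\mathbb R^\ell$ for each $z\ne0$. We claim that some combination of at most $\ell$ members of $\mathcal S$, with coefficients in $\{1,\dots,\ell\}$, is injective or surjective.

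Indeed, suppose $x$ is neither and has rank $r$. Choose $z\in\ker x$ and $y\in\mathcal S$ with $yz\notin\operatorname{im}x$. In suitable bases, an $(r+1)$-minor of $x+my$ is a nonzero polynomial in $m$ of degree at most $\ell$ that vanishes at $0$. So some $m\in\{1,\dots,\ell\}$ increases the rank. Starting from $x=0$ proves the claim.

The row and column spaces $\mathbb D^n$ are simple $E$-modules. Hence the images of any nonzero vector under words of length less than $\ell$ span them over $\mathbb R$. In the rest of the construction we use only such words.

(b) Apply the claim to the matrices $w\tau w'$, acting on columns. This gives $\Psi(x)=\sum_im_iw_ixw_i'$, with at most $\ell$ terms and $\Psi(\tau)$ invertible. For $x\in R_2$, multiplication by $\Psi(x)$ takes $O(\ell^2)$ steps.

(d) The ideal $J$ consists of the matrices whose rows lie in some subspace $U$. Apply the claim to the maps $(y_1,\dots,y_{20})\mapsto y_iw$ on $U^{20}$. Right multiplication by each resulting $u_i$ takes $O(\ell^2)$ steps.

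It remains to check the bounds involving $\Lambda$. All the expressions come from finite lists depending only on $E$, so the upper bounds on words and their combinations are powers of $L$. Each remaining bound follows from a lower bound on a singular value, or a product of singular values.

Maximize this quantity over the relevant finite list. The result is a positive continuous semialgebraic function of $(a_i)$ and, where relevant, of $\tau/|\tau|$ or $J$. These parameters, subject to (6), form a compact set depending semialgebraically on $L$. The minimum is therefore a positive semialgebraic function of $L$. It is at least a fixed negative power of $L$ for large $L$ [15, §2.6]. ∎

## 4. Non-concentration in convex sets

**Lemma 5.** *There is an absolute $C_0$ with the following property. Suppose $0<\mu\le1$, $\mu t\ge C_0\gamma$ and $f(t)\ge\mu dt$. Then $R$ carries a probability measure $m$ with*
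$$m(K)\le\delta^{-\mu dt}(\operatorname{vol}K)^{0.9\mu}\qquad\text{for every convex }K.$$

*Proof.* Put $\alpha=0.9\mu$. Choose a bounded open convex $Q$ for which $\operatorname{vol}(R\cap Q)/(\operatorname{vol}Q)^\alpha$ is at least half its supremum. With $X=R\cap Q$, every convex $K$ satisfies
$$\operatorname{vol}(R\cap K)\le2\operatorname{vol}X\,(\operatorname{vol}K/\operatorname{vol}Q)^\alpha.\tag{7}$$

*Step 1: $X$ is large at scale $\delta^t$.* Let $T$ be a maximal $\delta^t$-separated subset of $R$. Let $\tau$ be a shortest nonzero difference in $T$, and let $g=\Psi(\tau)$ come from Lemma 4(b). Fix an open ball $B'$ of radius $\delta^t$ meeting $X$. Put $Y=X\cap B'$ and $K=(Q\cap B')-(Q\cap B')$.

Choose $a\in T$ and $x\in R$ independently and uniformly. The sets $K$ and $gR$ have diameter at most $\delta^{-O(\gamma)}|\tau|$. So for fixed $z$, only $\delta^{-O(d\gamma)}$ values of $a$ permit $a+gx\in z+K$. Also $\operatorname{vol}(g^{-1}K)\le\delta^{-dt-O(d\gamma)}\operatorname{vol}Q$. By (7),
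$$\mathbb P(a+gx\in z+K)\le\delta^{f(t)-\alpha dt-O(d\gamma)}\,\frac{\operatorname{vol}X}{\operatorname{vol}R}.$$

On the other hand, $\|Y+T+gR\|=O(d\gamma)$. By Ruzsa covering, $T+gR$ lies in $\delta^{-O(d\gamma)}\operatorname{vol}R/\operatorname{vol}Y$ translates of $Y-Y\subset K$. Comparing the two estimates gives $\operatorname{vol}Y\le\delta^{f(t)-\alpha dt-O(d\gamma)}\operatorname{vol}X$. Since $B'$ was arbitrary,
$$\lg N_{\delta^t}(X)\ge0.1f(t)-O(d\gamma).\tag{8}$$

*Step 2: a left ideal.* For $x$ uniform in $Q-Q$, let $\Sigma=\mathbb E\,x^*x$. Let $P$ be the spectral projection of $\Sigma$ for eigenvalues at least $\delta^{2t}$, and put $J=EP$. Then $\mathbb E|x(1-P)|^2\le n\delta^{2t}$. By John's theorem, $|x(1-P)|\lesssim\delta^t$ throughout $Q-Q$. Thus $X$ lies within distance $\lesssim\delta^t$ of a translate of $J$. By (8), $J\ne0$ when $C_0$ is large.

Take the $u_i$ of Lemma 4(d). If the map there were injective, we would have
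$$2f(t)-O(d\gamma)\le\lg N_{\delta^t}\Big(\sum_{i=1}^{20}Xu_i\Big)\le f(t)+O(d\gamma).$$
The first inequality uses (8), and the second uses $\|Ru_i\|=O(d\gamma)$. This is impossible for large $C_0$, so the map is surjective.

By Lemma 4(a), every $z\in E$ satisfies
$$\sup_{x\in Q-Q}\max_j|\langle z,w_jx\rangle|\ge\Lambda^{-1}\big(\mathbb E|zx^*|^2\big)^{1/2}\ge\Lambda^{-1}\delta^t|zP|.$$
Comparing support functions, the closure of $\sum_jw_j(Q-Q)$ contains $J\cap B(\delta^t/\Lambda)$. Hence the closure of $\sum_{i,j}w_j(Q-Q)u_i$ contains $B(\delta^t/\Lambda^2)$. Set $p=20d$ and $\Phi((x_{ij}))=\sum w_jx_{ij}u_i$. Then
$$\operatorname{vol}\Phi(Q^p)\ge\delta^{dt+O(d\gamma)},\qquad\|\Phi(X^p)\|=O(d\gamma).$$

*Step 3: the measure.* Let $m_0$ be uniform on $X$. By (7), Fubini and (4), induction on the number of factors gives
$$m_0^{\otimes p}(K')\lesssim(\operatorname{vol}K'/\operatorname{vol}Q^p)^\alpha$$
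for convex $K'\subset E^p$. For $K'=Q^p\cap\Phi^{-1}K$, another use of (4) gives $\operatorname{vol}K'/\operatorname{vol}Q^p\lesssim\operatorname{vol}K/\operatorname{vol}\Phi(Q^p)$.

So the image of $m_0^{\otimes p}$ under $\Phi$ gives $K$ mass at most $\delta^{-\alpha dt-O(d\gamma)}(\operatorname{vol}K)^\alpha$. It gives some translate of $R$ mass at least $\delta^{O(d\gamma)}$. Restrict to that translate, normalize, and translate back. For large $C_0$, the losses $O(d\gamma)$ are at most $0.1\mu dt$. ∎

**Lemma 6.** *If $t\ge2C_0\gamma$ and $f(t)\ge\frac34dt$, then $1-\sigma/d=O(t)$.*

*Proof.* Apply Lemma 5 with $\mu=3/4$ and rescale by $1/(3L)$. This gives a measure $m$ in the unit ball with $m(K)\le M(\operatorname{vol}K)^\alpha$, where $M=\delta^{-dt}$ and $\alpha=0.675$.

For a matrix $\zeta$ with singular values $s_1,\dots,s_n$, put $\Theta(\zeta)=\prod_i(1+s_i)^{\beta n}$. The real-linear map $y\mapsto y^*\zeta$ has the same singular values, each with multiplicity $\beta n$. The image of $m$ under it gives unit cubes mass $\lesssim M\Theta^{-\alpha}$. It is supported in a box $\Pi$ with sides at least $1$ and volume comparable to $\Theta$.

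Since $m$ lives in the unit ball, $|\hat m|^2\lesssim|\hat m|^2*|\psi|$ for a fixed Schwartz function $\psi$. Using (5), we obtain
$$\int|\hat m(y^*\zeta)|^2\,dm(y)\lesssim M\Theta^{-\alpha}\sup_z\int_{z+\Pi}|\hat m|^2\lesssim M^2\Theta^{1-2\alpha}\le M^2\Theta^{-1/3}.$$
The Jacobian of the singular value decomposition is a constant multiple of
$$\prod_is_i^{\beta-1}\prod_{i<j}|s_i^2-s_j^2|^\beta\le\prod_i(1+s_i)^{2\beta n-\beta-1}.$$
Thus $\Theta^{-2}$ is integrable on $E$.

Let $x_1,\dots,x_6$ be independent with law $m$. By Plancherel and averaging over $(y_i)\sim m^{\otimes6}$, there are $y_1,\dots,y_6$ for which $\sum y_ix_i$ has a density with squared $L^2$ norm $\lesssim M^{12}$. Undoing the rescaling, we find $y_i\in R$ with $\operatorname{vol}(\sum y_iR)\gtrsim\delta^{12dt}$. This set has cost $O(\gamma)$, so by (2) its volume is at most $\delta^{d-\sigma-O(\gamma)}$. ∎

## 5. Intervals on which $f$ is nearly linear

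**Proposition 7.** *There is an absolute $c_0>0$ with the following property. Let $0\le u<u'\le1$ and $\kappa/(4d)\le\mu\le1$. Put*
$$v=(u'-u)/1000,\qquad\eta=c_0\mu dv.$$
*Suppose $f(v)\ge\mu dv$ and*
$$f(u')-f(u'-s)\le f(u+s)-f(u)+\eta\qquad(0\le s\le v).\tag{9}$$
*Suppose also that one of the following holds:*

- *(A) $d^2\gamma\le c_0\eta$ and $f(u+v)-f(u)\ge\eta$;*
- *(B) $d\gamma\le c_0\eta$, $u=0$, and (1) holds.*

*Then $f(u')-f(u)\ge0.9\,d(u'-u)$.*

*Proof.* In case (A), put $\Delta=d^2\gamma$ and take all maps $\Psi$ from Lemma 4(c). In case (B), put $\Delta=d\gamma$ and use Lemma 4(b). For small $c_0$, every error $O(\Delta)$ below is at most $\eta$, and every error $O(\gamma)$ is at most $\mu v$.

Put $r=\delta^{u'-v}$ and $r'=2\Lambda^2\delta^{u'-2v}$. Let $[g]$ be $\lg$ of the least number of translates of $R+B(r)$ covering $gR$. Then $[g]\le\|gR\|$, and
$$[g+g']\le[g]+[g']+O(\gamma),\qquad[gg']\le[g]+[g']+O(\gamma)\ \text{ if }|g|\lesssim1.$$

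**Step 1: reducing the cost.** Suppose $[g]\le7\eta$. We claim that there is $g'$, central in case (A), such that
$$|g'-z|\le\Lambda^2|g-z|+r'\qquad\text{for every }z\in F,\tag{10}$$
and such that $[g']\le2\eta$ provided $|g'|\le\delta^{u-2\gamma}$.

A maximal $\delta^v$-separated subset of $R$ has more than $\delta^{-7\eta}$ points. By pigeonholing there are $\tau,x\in R_2$ with $|\tau|\ge\delta^v$ and $|g\tau-x|\le2r$. Take $\Psi$ for this $\tau$ and put
$$g'=\Psi(\tau)^{-1}\Psi(x).$$
For central $z$ we have $g'-z=\Psi(\tau)^{-1}\Psi(x-z\tau)$, which gives (10).

Let $s=\max(0,\lg|\tau|^{-1})\le v$ and $r_s=\delta^{u'-s}\le r$. Left multiplication by $\Psi(\tau)$ scales all distances by $\delta^{s+O(\gamma)}$. Choose $Y\subset R$ of diameter at most $2\delta^u$ with
$$\lg N_{r_s}(Y)\ge f(u'-s)-f(u)-\gamma.$$
The set $\Psi(\tau)(Y+g'R)\subset\Psi(\tau)R+\Psi(x)R$ has cost $O(\Delta)$. If $|g'|\le\delta^{u-2\gamma}$, its diameter is at most $\delta^{u+s-O(\gamma)}$. By (3) and (9),
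$$\lg N_{r_s}(Y+g'R)\le f(u')-f(u+s)+O(\Delta)\le\lg N_{r_s}(Y)+\eta+O(\Delta).$$
Ruzsa covering with $Y+B(r_s/2)$ now gives $[g']\le\eta+O(\Delta)\le2\eta$.

**Step 2: a segment of cheap multipliers.** We construct a central $h$ with
$$|h|\le2\Lambda\delta^u,\qquad|h^{-1}|\le\Lambda\delta^{-u-v},\tag{11}$$
such that, for each $\xi$ in a finite $\delta$-net of $[0,1]$, some $g$ satisfies
$$[g]\le2\eta,\qquad|g-\xi h|\le\delta^{u'-2v-O(\gamma)}.\tag{12}$$

*Case (A).* Since $f(u+v)-f(u)\ge\eta$, there is $x_0\in R_2$ with $\delta^{u+v}\le|x_0|\le2\delta^u$. Take $\Psi$ for $x_0$ and put $h=\Psi(x_0)$. Then (11) holds and $[h]=O(\Delta)$.

We follow the halving argument of [5]. Suppose $g$ is central, $[g]\le2\eta$ and $|g-\xi h|\le2r'$. For $i\in\{0,1\}$, the central element $\tilde g=(g+ih)/2$ has $[\tilde g]\le7\eta$ and lies within $r'$ of $\frac{\xi+i}2h$. Apply Step 1 to $\tilde g$, using (10) with $z=\tilde g$. We obtain a central $g'$ within $2r'$ of $\frac{\xi+i}2h$. In particular $|g'|\le\delta^{u-2\gamma}$, so $[g']\le2\eta$. Starting from $g=\xi=0$, we reach every dyadic rational in $[0,1)$.

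*Case (B).* Take $h=1$. Now (10) can amplify errors, so we need a shorter induction. Let $q_j=2^{2^j}$ and $\Xi_j=q_j^{-1}\mathbb Z\cap[0,1]$. We claim that, for $j\le2\log\log(1/\delta)$, each $\xi\in\Xi_j$ lies within $e_j=(5\Lambda^2)^jr'$ of some $g$ with $[g]\le2\eta$. By (1), $e_j\le\delta^{-6\gamma}r'\le1$ in this range.

For $j=0$ take $g=\xi$. Every $\xi\in\Xi_{j+1}$ equals $\xi_1+\xi_2\xi_3$ with $\xi_i\in\Xi_j$. The corresponding $g=g_1+g_2g_3$ has $[g]\le7\eta$ and $|g-\xi|\le4e_j$. Step 1 with $z=\xi$ completes the induction. The last $q_j$ exceeds $1/\delta$, which proves (12).

In both cases, (12) yields maps $\pi_\xi$ on $R$, for all $\xi\in[0,1]$, with the following properties. Each takes at most $\delta^{-2\eta}$ values. For each fibre $Z$ of $\pi_\xi$,
$$\xi hZ\ \text{ lies in a translate of }R+B(\delta^{u'-3v}).\tag{13}$$
We may take $\pi_\xi$ piecewise constant in $\xi$.

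**Step 3: an extremal measure.** Put $\rho=\delta^{995v}$. Entropy $H$, relative entropy $D$ and mutual information $I$ are computed with $\lg$.

Take $m$ from Lemma 5 with $t=v$. Move its mass by less than $\rho$ onto a finite subset of $R$, and keep the name $m$. For a probability measure $p$ on $\operatorname{supp}m$, put
$$K_p=\operatorname{conv}(\operatorname{supp}p)+B(\rho),\qquad\omega(p)=\operatorname{vol}K_p.$$
Then $m(\operatorname{supp}p)\le\delta^{-\mu dv}\omega(p)^{0.9\mu}$. Choose $p$ minimizing the lower semicontinuous function
$$\mathcal F(p)=D(p\|m)+100\int_0^1H(\pi_\xi p)\,d\xi+0.4\mu\lg\omega(p).$$
Since $D(p\|m)\ge-\lg m(\operatorname{supp}p)$, we have
$$-\mu dv-0.5\mu\lg\omega(p)\le\mathcal F(p)\le\mathcal F(m)\le200\eta+\gamma.$$
Therefore
$$\omega(p)\ge\delta^{3dv}.\tag{14}$$

Stationarity among measures with the same support shows that
$$\lg\frac{p(x)}{m(x)}-100\int_0^1\lg\big((\pi_\xi p)(\pi_\xi x)\big)\,d\xi$$
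is constant on $\operatorname{supp}p$. So for any probability measure $q$ on $\operatorname{supp}p$, the inequality $\mathcal F(q)\ge\mathcal F(p)$ becomes
$$100\int_0^1D(\pi_\xi q\|\pi_\xi p)\,d\xi+0.4\mu\lg\frac{\omega(p)}{\omega(q)}\le D(q\|p).\tag{15}$$
Both terms on the left are nonnegative. We draw one consequence from each.

First, let $U\sim p$, and let $W$ be any finite-valued random variable defined jointly with $U$. Averaging (15) over the conditional laws of $U$ given $W$ yields
$$\int_0^1I(W;\pi_\xi U)\,d\xi\le\tfrac1{100}I(W;U).\tag{16}$$

Second, put $b(\zeta)=\sup_{x,y\in K_p}\langle\zeta,x-y\rangle$ and suppose $|\zeta|\lesssim1/\rho$. Let $q$ be $p$ conditioned on a slab of positive mass where $\langle\zeta,x\rangle$ lies in a unit interval. By (4), $\omega(q)\lesssim\omega(p)/b(\zeta)$. So by (15) the slab has $p$-mass $\lesssim b(\zeta)^{-0.4\mu}$. Applying (5) in one dimension gives
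$$\int_{1/2}^1|\hat p(\xi\zeta)|^2\,d\xi\lesssim\min\big(1,b(\zeta)^{-0.4\mu}\big).\tag{17}$$

**Step 4: sums of independent copies.** Let $k=\lceil5d/\mu\rceil$, which is bounded in terms of $d$ and $\kappa$. Let $U_1,\dots,U_k$ be independent with law $p$. For $\xi_i\in[1/2,1]$, put $V=\sum\xi_iU_i$, and let $S$ be the cell of the $\rho$-grid containing $V$. By (5) and (17), averaging over the $\xi_i$ gives a choice with
$$\sum_s\mathbb P(S=s)^2\lesssim\rho^d\int_E\min\big(1,b(\zeta)^{-2d}\big)\,d\zeta\lesssim\frac{\rho^d}{\omega(p)}.$$
Here the integral is twice the volume of the polar of $K_p-K_p$. Fix these $\xi_i$. By (14), $H(S)\ge991\,dv$.

For $\xi\in[1/2,1]$, put $Y_i=\pi_{\xi\xi_i}U_i$ and $Y=(Y_1,\dots,Y_k)$. The chain rule gives
$$I(S;Y)=\sum_iI(S;Y_i\mid Y_{<i})\le\sum_iI(S,U_{<i};Y_i).$$
For uniform $\xi$, the product $\xi\xi_i$ has density at most $4$ on $[0,1]$. By (16) and the independence of the $U_i$,
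$$\mathbb E_\xi I(S;Y)\le0.04\sum_iI(S,U_{<i};U_i)=0.04\sum_iI(S;U_i\mid U_{<i})=0.04H(S).$$
Hence some $\xi$ satisfies
$$H(S\mid Y)\ge950\,dv.\tag{18}$$

Now fix a value of $Y$. By (13), $\xi hV$ lies in a translate of $R_k+B(k\delta^{u'-3v})$. Its norm is at most $\delta^{u-O(\gamma)}$. By (3), its possible values are covered by $\delta^{-(f(u')-f(u))-O(k\gamma)}$ balls of radius $\delta^{u'-3v}$. By (11), division by $\xi h$ maps each such ball into a ball of radius $\rho$. Therefore
$$H(S\mid Y)\le f(u')-f(u)+O(k\gamma).$$
Finally $k\gamma\le6d\gamma/\mu\le6c_0^2dv$. For small $c_0$, (18) gives $f(u')-f(u)\ge900\,dv$, as required. ∎

## 6. Proofs of Theorems 1 and 2

For $\lambda>0$, let $t_\lambda$ minimize $f(t)-\lambda t$ on $[0,1]$. Thus
$$f(t)\ge f(t_\lambda)+\lambda(t-t_\lambda)\qquad(0\le t\le1).\tag{19}$$
Put $\lambda_*=\min(0.8d,4\sigma)$. We claim that, for an absolute $c_1>0$,
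$$t_{\kappa/2}=O(\gamma/\kappa),\qquad t_{\lambda_*}\ge c_1(1-\sigma/d).\tag{20}$$

The first bound follows from (2) and (19) at $t=0$. If $\lambda_*=4\sigma$, then (2) and (19) at $t=1$ give $t_{\lambda_*}\ge1/2$. Otherwise put $t=20\max(t_{\lambda_*},C_0\gamma)$. If $t\le1$, then (19) gives $f(t)\ge0.76dt$, and Lemma 6 gives $1-\sigma/d=O(t)$. That conclusion is trivial if $t>1$. Since $\gamma\le c(1-\sigma/d)$, (20) follows for small $c$.

**Proof of Theorem 1.** Split $[\kappa/2,\lambda_*]$ into $O(\sigma/\kappa)$ intervals of length at most $c_0\kappa/2$. By (20), for one such interval $[\lambda,\lambda']$, the points $u=t_\lambda$ and $u'=t_{\lambda'}$ satisfy
$$v=\frac{u'-u}{1000}\ge c_2\,\frac\kappa\sigma\Big(1-\frac\sigma d\Big),$$
with $c_2>0$ absolute. Hence $\kappa v\ge(c_2/c)\,d^2\gamma$.

Take $\mu=\kappa/(2d)$, so that $\eta=c_0\kappa v/2$. For small $c$ we have $d^2\gamma\le c_0\eta$, and (2) gives $f(v)\ge\mu dv$. By (19), for $0\le s\le v$,
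$$f(u')-f(u'-s)\le\lambda's,\qquad f(u+s)-f(u)\ge\lambda s.$$
So (9) and (A) hold. But (19) also gives $f(u')-f(u)\le0.8d(u'-u)$. This contradicts Proposition 7. ∎

**Proof of Theorem 2.** Choose $\kappa/2=\lambda_0<\dots<\lambda_I=\lambda_*$ with successive ratios at most $1+c_0/4$ and $I=O(\log(2\sigma/\kappa))$. Let $M$ be a large absolute constant, and put $\theta_i=\max(t_{\lambda_i},d\gamma/\kappa)$. By (20), for an absolute $c_3>0$,
$$\theta_I/\theta_0\ge(c_3/c)(\sigma/\kappa)^{C-1}.$$
This exceeds $M^I$ if $C$ is large and $c$ is small. So two consecutive values $\lambda<\lambda'$ satisfy
$$t_{\lambda'}>M\max(t_\lambda,d\gamma/\kappa).$$

Take $u=0$, $u'=t_{\lambda'}$ and $\mu=\lambda/(2d)$. Then $\eta=c_0\lambda v/2$ and $\lambda t_\lambda+d\gamma=O(\lambda v/M)$. By (19), $f(s)\ge\lambda(s-t_\lambda)$. For large $M$ we therefore have $f(v)\ge\mu dv$ and $d\gamma\le c_0\eta$. Moreover, for $0\le s\le v$,
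$$f(u')-f(u'-s)-\big(f(s)-f(0)\big)\le(\lambda'-\lambda)v+\lambda t_\lambda+O(\gamma)\le\eta.$$
So (9) and (B) hold. Again $f(u')-f(0)\le0.8du'$ contradicts Proposition 7. ∎

## 7. Proof of Theorem 3

**(a)** Put $k=\kappa/d$ and $s=\sigma/d$. We construct a uniformly bounded symmetric set $Z\subset\mathbb R$, containing $0$ and $1$, with three properties:

1. $N_\rho(Z)\gtrsim\delta^{24k^2(1-s)/s}\rho^{-k}$ for $\rho\ge\delta$;
2. $N_\delta(Z)\lesssim\delta^{-s}$;
3. the sum of any fixed number of copies of $Z\cdot Z$ has $\delta$-covering number $\lesssim N_\delta(Z)$.

Given $Z$, let $A$ consist of the matrices whose $d$ real coordinates all lie in $Z$. It contains the standard basis. It satisfies (i)–(iv) for small $\delta$ whenever $\epsilon>24dk^2(1-s)/s$. Yet $A+A$ and $A+A\cdot A$ have $\delta$-covering number $\lesssim N_\delta(A)$. This proves (a).

If $k>1/3$, take $Z=\{0,\pm1\}+[-\delta^{1-s},\delta^{1-s}]$. Properties 2 and 3 are clear, and $N_\rho(Z)\gtrsim(\delta^{1-s}/\rho)^k$ gives property 1.

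Suppose $k\le1/3$. Let $P=4k/s$ if $s\le5/6$, and $P=6k(1-s)$ otherwise. In both cases $kP\le24k^2(1-s)/s$. Put $q=\delta^{-P}$, $J=\lfloor1/((1-k)P)\rfloor$, and
$$Z=\Big\{\sum_{j=0}^Jx_jq^{-j}:\ x_j\in\mathbb Z,\ |x_j|\le q^{kj}\Big\}.$$

In a bounded sum of products, the coefficient of $q^{-j}$ is an integer of size $\lesssim q^{kj}$, and the terms with $j>J$ total $\lesssim\delta$. Such sums lie in boundedly many translates of $Z+[-\delta,\delta]$. This gives property 3.

For $\delta\le\rho\le1$, choose $j\le J$ with $q^{-j-1}<\rho\le q^{-j}$. Taking $0\le x_i\le q^k$ for $1\le i\le j$, with the other digits zero, gives $N_\rho(Z)\gtrsim q^{kj}\ge\delta^{kP}\rho^{-k}$. This gives property 1.

If $s\le5/6$, then $J\le2/P$, so $\#Z\lesssim q^{kJ^2}\le\delta^{-s}$. If $s>5/6$, put $j=\lfloor1/k\rfloor-1$. Then $j\ge1/(3k)$, $k(j+1)\le1$ and $jP\le1$. The terms beyond index $j$ total $\lesssim q^{-j}$. Hence
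$$N_\delta(Z)\lesssim q^{kj(j+1)/2}\,q^{-j}/\delta\le q^{-j/2}/\delta\le\delta^{-s}.$$
This gives property 2.

**(b)** Suppose $n\ge2$. Consider the staircase of matrix positions $(i,j)$ with $j-i\ge n/2$. It has
$$p=\tfrac\beta2\lfloor n/2\rfloor(\lfloor n/2\rfloor+1)\ge d/9$$
real coordinates. Put $N=\lfloor\delta^{-\sigma/p}\rfloor$. Let $A_0$ consist of the matrices supported on the staircase with coordinates in $\{0,1/N,\dots,1\}$.

Let $A_1$ consist of the matrices $eE_{ij}$, where $|i-j|\le1$, $E_{ij}$ is a matrix unit, and $e$ is a standard basis element of $\mathbb D$. This fixed set generates $E$. By compactness of the set of proper subalgebras, it satisfies (iv) with a constant.

For $A=A_0\cup A_1$ we have $N_\delta(A)\asymp_E\delta^{-\sigma}$, and $N_\rho(A)\gtrsim\min(N,1/\rho)^p\gtrsim\rho^{-\sigma}$ for $\delta\le\rho\le1$. Moreover $A_0\cdot A_0=\{0\}$. Multiplying $A_0$ on either side by a fixed element of $A_1$ keeps the coordinates in $N^{-1}\mathbb Z\cap[-1,1]$ and creates at most one entry outside the staircase. Therefore
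$$N_\delta(A+A)+N_\delta(A+A\cdot A)\lesssim N^\beta N_\delta(A)\le\delta^{-36\sigma/d}N_\delta(A),$$
with an implied constant depending only on $E$.

If $n=1$, take all $d\le4$ coordinates in $\{0,1/N,\dots,1\}$, with $N=\lfloor\delta^{-\sigma/d}\rfloor$. The growth factor is $\lesssim N^d\le\delta^{-4\sigma/d}$. ∎
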